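# Burgers flows with general nonconservative forcing as Markovian interpolations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve Schrödinger's boundary data problem for diffusions driven by Burgers velocity fields when the force is nonconservative and not of the Lorentz type. Such a force creates vorticity, so the generalised Hopf–Cole transformation no longer applies. We prove that two prescribed marginals can nevertheless be joined by a Markov diffusion whose backward drift solves the forced Burgers equation. Any bounded, locally Hölder function of time, position and velocity may be added to the Lorentz force, in any dimension and with no smallness condition. The final law is arbitrary. The initial density may be any positive continuous density on a torus or on a convex body. The interpolation is unique for weak forcing and compactly supported data, and examples show that uniqueness fails in general.

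## 1. Forced Burgers velocity fields and the boundary data problem

The viscous Burgers equation is a basic model of pressureless flow. Much of what is known about the matter it carries rests on the Hopf–Cole transformation [2]. Garbaczewski, Kondrat and Olkiewicz [1] identified the diffusive transport compatible with it: the Burgers field $u$ must be the *backward* drift of a Markov diffusion $(X_t)_{0\le t\le T}$. In units where the viscosity is $1/2$, this means that $X$, run towards decreasing times, has generator $\frac12\Delta-u\cdot\nabla$. Its density $\rho$ and the concentration $q$ of a passive contaminant obey

$$\partial_t\rho=-\tfrac12\Delta\rho-\nabla\cdot(u\rho),\qquad \mathcal L_uq:=\partial_tq+u\cdot\nabla q-\tfrac12\Delta q=0.\tag{1}$$

Schrödinger's boundary data problem asks for such a process with prescribed laws $\mu_0$ and $\mu_T$ at the two ends of the interval. The initial velocity is one of the unknowns. We study the problem on $\mathcal X=\mathbb R^d$ or $\mathcal X=\mathbb T^d=\mathbb R^d/\mathbb Z^d$, for the equation

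$$\partial_tu+(u\cdot\nabla)u-\tfrac12\Delta u=\mathsf Bu+f_0+f(t,x,u),\tag{2}$$

$$\mathsf B_{ij}=\partial_iA_j-\partial_jA_i,\qquad f_0=\nabla\Omega+\tfrac12\big(\Delta A-\nabla(\nabla\cdot A)\big).$$

Here $A(x)$ and $\Omega(x)$ are given potentials. In three dimensions $\mathsf Bu=u\times\operatorname{curl}A$.

The case $f=0$ is the Lorentz-forced equation (41) of [1], whose treatment builds on [3,4]. Let $k_t(y,x)$ be the Feynman–Kac kernel of

$$\partial_t\theta_*=\tfrac12(\nabla+A)^2\theta_*-\Omega\theta_*.\tag{3}$$

For a nonzero finite measure $\eta$ put

$$K_t\eta(x)=\int k_t(y,x)\,\eta(dy),\qquad U^\eta=-\nabla\log K_t\eta-A,\qquad \pi_{t,x}(dy)=\frac{k_t(y,x)\,\eta(dy)}{K_t\eta(x)}.\tag{4}$$

Then $U^\eta$ solves (2) with $f=0$. For the associated diffusion, $\pi_{t,x}$ is the law of $X_0$ given $X_t=x$. The boundary conditions therefore reduce to Schrödinger's system for the fixed kernel $k_T$, whose theory goes back to Fortet [5] and is surveyed in [6].

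The vorticity of $U^\eta$ is frozen by the magnetic field. Conversely, if $u+A$ is a gradient at all times, substitution in (2) shows that $f(t,x,u)$ is a gradient too. Thus (4) misses every additional force $f(x)$ with nonzero curl.

Later work has kept a scalar structure of this kind. Magnetic kernels were revisited in [7]. Forward–backward stochastic equations with two prescribed marginals were solved in [8,9], as optimality conditions of a minimisation problem. In mean field planning [10,11] the drift comes from an optimal control problem. We know of no existence theorem for a general force, for which the vorticity is an unknown that depends on the boundary data.

Since vorticity is now created by the dynamics, we impose the Hopf–Cole form only at the initial instant. Fix $\beta\in(0,1]$ and let $\|\cdot\|$ be the supremum norm on $\mathcal X$. An *interpolation* is a classical solution $u$ of (2) on $(0,T]\times\mathcal X$ with two properties. First,

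$$\|u(t)-U^\eta(t)\|=O(t^\beta),\qquad 0<t\le T,\tag{5}$$

for some nonzero finite absolutely continuous measure $\eta$ on the set $D$ specified below. For $A=0$ this says that the flow starts out irrotational. Second, the diffusion with backward drift $u$ and $X_T\sim\mu_T$ has $X_0\sim\mu_0$.

We admit three backgrounds:

- **(a)** $\mathcal X=\mathbb T^d$, with $A$ and $\Omega$ smooth and periodic.
- **(b)** $\mathcal X=\mathbb R^d$, with $\Omega$ and each of its derivatives bounded, and with $A$ and each of its derivatives $O(|x|^{-1-a})$ for some $a\in(0,1)$.
- **(c)** $\mathcal X=\mathbb R^3$ and $\Omega=0$, with the constant magnetic field of [1, Section 4]: $A=\frac B2(-x_2,x_1,0)$ and $0<BT<2\pi$.

The initial law is a probability measure

$$\mu_0(dy)=e^{h(y)-V(y)}\,dy\quad\text{on }D,\tag{6}$$

with $h$ continuous on $\overline D$. On the torus, $D=\mathbb T^d$ and $V=0$. On $\mathbb R^d$, the set $D$ is bounded, open and convex, and $V:D\to\mathbb R$ is convex.

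The force $f$ is locally Hölder continuous and, for some $F$ of any size, satisfies

$$|f(t,x,v)|\le F\,t^{\beta-1}\big(1+t|v|/\langle x\rangle\big).\tag{7}$$

Here $\langle x\rangle=(1+|x|^2)^{1/2}$ on $\mathbb R^d$ and $\langle x\rangle=1$ on the torus. Every bounded force satisfies (7) with $\beta=1$. On the torus, growth like $|v|^\alpha$ with $0\le\alpha<1$ is allowed, with $\beta=1-\alpha$.

**Theorem 1.** *Under these assumptions an interpolation exists for every probability measure $\mu_T$ on $\mathcal X$. It has $\eta=\mu_0/\theta$ with $\theta$ positive and continuous on $D$. If $p_{t,x}$ is the law of $X_0$ given $X_t=x$, then*

$$\|u(t)-U^\eta(t)\|\le Ct^\beta,\qquad e^{-Ct^\beta}\pi_{t,x}\le p_{t,x}\le e^{Ct^\beta}\pi_{t,x},\tag{8}$$

*with $C$ independent of $\mu_T$.*

The difficulty is that compression amplifies the rotational part of the flow, while the unknown initial velocity could be arbitrarily compressive. We show that a small rotational part up to a time $\tau$ makes $\log\theta$ almost semiconvex. This in turn prevents strong compression until the time $\tau-O(\tau^2)$, and the remaining window is too short to do harm.

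Propagating semiconvexity through Fortet's iteration is a known device for a fixed kernel [12,13,14], as is the use of covariance inequalities for that purpose [13]. The new step is to close this argument when the transition law itself depends on the solution.

We use freely the interior $W^{2,1}_p$ and Schauder estimates for parabolic equations [15], Itô's formula for $W^{2,1}_p$ functions [16], and the well-posedness and stability of martingale problems with drifts of linear growth [17].

## 2. The problem of comparison with Hopf–Cole flows

*The kernel.* Let $g_t$ be the heat kernel of $\frac12\Delta$ on $\mathbb R^d$. We first show that there are a constant $N$ and functions $\Gamma_t$ on $\mathbb R^d\times\mathbb R^d$, $0<t\le T$, such that

$$k_t(y,x)=\sum_n g_t(x-y-n)\,e^{-\Gamma_t(y+n,x)},\qquad |\nabla^2_{x,y}\Gamma_t|\le N,\qquad|\nabla A|\le N.\tag{9}$$

The sum runs over $\mathbb Z^d$ on the torus and reduces to $n=0$ on $\mathbb R^d$. Moreover, for all nonzero finite measures $\eta,\zeta$ on $D$,

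$$|U^\eta|\le N\langle x\rangle/t,\qquad |U^\eta-U^\zeta|\le N/t,\qquad|\nabla U^\eta|\le N/t^2.\tag{10}$$

On $\mathbb R^d$ the kernel of (3) is $g_t(x-y)\,m_t(y,x)$, where $m_t=\mathbb E\,e^Z$ and

$$Z=\int_0^tA(Y_s)\cdot\frac{y-x}{t}\,ds+\int_0^tA(Y_s)\cdot db_s+\int_0^t\big(\tfrac12\nabla\cdot A-\Omega\big)(Y_s)\,ds.\tag{11}$$

Here $Y_s=x+\frac st(y-x)+b_s$, and $b$ is the Brownian bridge from $0$ to $0$ on $[0,t]$. In case (c), Lévy's area formula gives

$$-\log m_t=\log\frac{\sin(Bt/2)}{Bt/2}+\Big(\frac B4\cot\frac{Bt}2-\frac1{2t}\Big)\sum_{i=1}^2(x_i-y_i)^2-\frac B2(x_1y_2-x_2y_1);$$

compare Eq. (46) of [1]. The coefficients are bounded on $(0,T]$, so we take $\Gamma_t=-\log m_t$.

In cases (a) and (b), $Z$ is a smooth function of $(x,y)$ with values in every $L^p$, $p<\infty$. The bridge is a Brownian motion with drift $-b_s/(t-s)$. By Fernique's theorem and scaling, $\sup|b|$ and $\int_0^t|b_s|(t-s)^{-1}ds$ have Gaussian tails, uniformly in $t\le T$. Hence the last two terms of (11), and their derivatives, have exponential moments of every order, bounded uniformly in $t,x,y$. The first term and its derivatives up to order two are at most

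$$C(1+|x-y|)\,\frac1t\int_0^t\sum_{j\le2}|\nabla^jA(Y_s)|\,ds.$$

In case (b), use $\langle z+b\rangle^{-1}\le C\langle z\rangle^{-1}\langle b\rangle$ and integrate along the segment from $x$ to $y$. This bounds the expression by $C(1+\sup|b|)^{1+a}$, which has all exponential moments because $a<1$. By the inequalities of Hölder and Jensen, $m_t$, $1/m_t$, $\nabla m_t$ and $\nabla^2m_t$ are bounded. Again $\Gamma_t=-\log m_t$ works.

In case (a), the same four quantities are at most $Ce^{C|x-y|}$, and $k_t=\sum_ng_t(x-y-n)\,m_t(y+n,x)$. Take a smooth compactly supported $\psi$ with $0\le\psi\le1$ and $\psi(z)=1$ for $|z|\le\sqrt d$. Let $\tilde k_t$ be the same sum with $m_t(y,x)$ replaced by $m_t(y,x)^{\psi(x-y)}$.

Some term of the sum has $|x-y-n|\le\sqrt d/2$. The terms with $|x-y-n|>\sqrt d$, together with two derivatives, add up to $O(e^{-c/t})$ times that term. Consequently, for $j\le2$,

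$$|\nabla^jk_t|\le Ct^{-j}k_t,\qquad|\nabla^j\tilde k_t|\le Ct^{-j}\tilde k_t,\qquad|\nabla^j(k_t-\tilde k_t)|\le Ce^{-c/t}\min(k_t,\tilde k_t).$$

Thus $\Gamma_t=-\psi(x-y)\log m_t-\log(k_t/\tilde k_t)$ satisfies (9).

In all three cases, for $y\in D$, the vector $\nabla_x\log k_t(y,x)$ is $O(\langle x\rangle/t)$. It varies by $O(1/t)$ as $y$ ranges over $D$, and its $x$-derivative is $O(t^{-2})$. Its $\pi_{t,x}$-mean is $\nabla\log K_t\eta$. The mean of its derivative plus its covariance is $\nabla^2\log K_t\eta$. This proves (10).

*Transition laws.* Let $\eta$ be absolutely continuous, and let $u=U^\eta+w$ with $w$ continuous and $\|w(t)\|=O(t^\beta)$. No equation for $u$ is assumed here. Put

$$\mathcal E_w(t)=N\int_0^t\|w(s)\|\,\frac{ds}s.$$

For $w=0$, the backward diffusion started at $(t,x)$ is Wiener measure weighted by the Feynman–Kac functional and by the density of $\eta$ at the endpoint. Its paths are therefore continuous on the closed interval $[0,t]$. By Girsanov's theorem, the diffusion with backward drift $u$ has an equivalent law. We claim that

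$$e^{-\mathcal E_w(t)}\,\pi_{t,x}\le p_{t,x}\le e^{\mathcal E_w(t)}\,\pi_{t,x}.\tag{12}$$

Take a bounded Borel function $\chi\ge0$ with $\eta(\chi)>0$, and set $Q(s,x)=\pi_{s,x}(\chi)=K_s(\chi\eta)/K_s\eta$. Then $\mathcal L_{U^\eta}Q=0$ and $\nabla\log Q=U^\eta-U^{\chi\eta}$. By (10),

$$|\mathcal L_uQ|=|w\cdot\nabla Q|\le Ns^{-1}\|w(s)\|\,Q.$$

As $s$ decreases, $e^{\mathcal E_w(s)}Q(s,X_s)$ is thus a bounded supermartingale, and $e^{-\mathcal E_w(s)}Q(s,X_s)$ is a bounded submartingale. When $w=0$, martingale convergence gives $Q(s,X_s)\to\chi(X_0)$ almost surely as $s\downarrow0$. By equivalence of the laws, the same holds for general $w$. Taking expectations proves (12).

Now start the process from $\mu_T$ and let $\hat\mu_s$ be the law of $X_s$. Suppose that $\eta$ has an almost everywhere positive density on $D$, and put $\hat\theta=d\hat\mu_0/d\eta$. The Markov property at time $s$ and (12) give, for every $s\in(0,T]$,

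$$|\log\hat\theta-\log\Theta_s|\le\mathcal E_w(s)\ \text{ a.e. on }D,\qquad\Theta_s(y)=\int\frac{k_s(y,x)}{K_s\eta(x)}\,\hat\mu_s(dx).\tag{13}$$

Let $\mathcal S(s,\epsilon)$ be the set of functions on $D$ that differ almost everywhere by at most $\epsilon$ from a function $\phi$ for which $\phi+\frac12(s^{-1}+N)|y|^2$ is convex. On the torus this refers to periodic extensions.

Sums and integrals of log-convex functions are log-convex. By (9), $\log\Theta_s$ therefore has the convexity required of $\phi$. Since $\int\Theta_s\,d\eta=1$, it is finite almost everywhere, and hence finite and continuous on $D$. We conclude that

$$\log\hat\theta\in\mathcal S\big(s,\mathcal E_w(s)\big)\qquad\text{for all }s\in(0,T].\tag{14}$$

We shall also need a stability property. Suppose that $\eta_n(\chi)\to\eta(\chi)$ for all bounded Borel $\chi$, that $\mu_T^n\to\mu_T$ weakly, and that $w_n\to w$ locally uniformly with $|w_n|\le Ct^\beta$. Then

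$$\hat\mu^n_0(\chi)\to\hat\mu_0(\chi)\qquad\text{for all bounded Borel }\chi.\tag{15}$$

Indeed, $U^{\eta_n}$, $\nabla U^{\eta_n}$ and $\pi^n_{s,x}(\chi)$ converge locally uniformly on $(0,T]\times\mathcal X$. The drifts have uniform linear growth on $[s,T]$, so $\hat\mu_s^n\to\hat\mu_s$ weakly for $s>0$. Hence $\int\pi^n_{s,x}(\chi)\,\hat\mu^n_s(dx)$ converges to the corresponding integral for the limit. By (12), these integrals differ from $\hat\mu_0^n(\chi)$ and $\hat\mu_0(\chi)$ by $O(s^\beta)$, uniformly in $n$. Letting $s\downarrow0$ gives (15).

*Compression.* The last bound in (10) is not integrable at $t=0$. We improve it on one side. Put $\gamma=\beta/4$ and fix $\epsilon>0$ with $e^{4\epsilon}<1+\gamma$. Approximate $h$ within $\epsilon$ by a smooth function whose Hessian is bounded by $L_0$, and set $L=L_0+2N$. Consider any $\tau\in(0,T]$ so small that

$$e^{4\epsilon}(1+N\tau)^2+2N\tau\le1+\gamma,\qquad(L+1)\tau\le\tfrac12.$$

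Define $\sigma$ by $\sigma^{-1}=\tau^{-1}+L$, and put $t_1=\sigma-\tau^2$. Then $\tau-t_1\le(L+1)\tau^2\le\tau/2$.

We claim that if $\eta=\mu_0/\theta$ with $\log\theta\in\mathcal S(\tau,\epsilon)$, then for every unit vector $e$

$$-e\cdot(\nabla U^\eta)e\le\ell_\tau(t):=\begin{cases}\dfrac\gamma t+\dfrac{1+\gamma}{\sigma-t},&0<t\le t_1,\\[2mm] N/t^2,&t_1<t\le T.\end{cases}\tag{16}$$

The second line follows from (10). For the first, let $\tilde\pi$ be the probability measure on $\mathbb R^d$ proportional to $g_t(x-y)e^{-\Gamma_t(y,x)}\eta(dy)$, with $\eta$ extended periodically in case (a). Put $\xi(y)=(x-y)/t+\nabla_x\Gamma_t(y,x)$. Differentiation gives $U^\eta+A=\tilde\pi(\xi)$ and

$$-e\cdot(\nabla U^\eta)e=-\frac1t+e\cdot(\nabla A)e-\tilde\pi\big(e\cdot\nabla_x^2\Gamma_t\,e\big)+\operatorname{Var}_{\tilde\pi}(e\cdot\xi).\tag{17}$$

Up to a constant, minus the log-density of $\tilde\pi$ lies within $2\epsilon$ of a function $\Phi$ such that $\Phi-\frac12(t^{-1}-\sigma^{-1})|y|^2$ is convex on a convex domain. By the Brascamp–Lieb inequality [18], a $1$-Lipschitz function has variance at most $(t^{-1}-\sigma^{-1})^{-1}$ under the probability measure proportional to $e^{-\Phi}$.

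The measure $\tilde\pi$ is at most $e^{4\epsilon}$ times that measure, so variances grow by at most this factor. This is the perturbation argument of Holley and Stroock [19]. Since $e\cdot\xi$ is $(t^{-1}+N)$-Lipschitz,

$$\operatorname{Var}_{\tilde\pi}(e\cdot\xi)\le e^{4\epsilon}(1+Nt)^2\Big(\frac1t+\frac1{\sigma-t}\Big).$$

Inserting this in (17) proves (16).

## 3. General forcing via an invariant set of boundary data

Write $u=U^\eta+w$ and $G=\nabla U^\eta-\mathsf B$, where $(\nabla U)_{ij}=\partial_jU_i$. Equation (2) becomes

$$\mathcal L_uw+Gw=f(t,x,u).\tag{18}$$

By (7) and (10), $|f(t,x,u)|\le F_1(t^{\beta-1}+|w|)$ with $F_1=F(1+N+T^\beta)$. Since $\mathsf B$ is antisymmetric, (16) gives $e\cdot Ge\ge-\ell_\tau$.

Consider the linear equation $\mathcal L_uz+Gz=H$, where $e\cdot Ge\ge-\ell(t)$ for unit vectors $e$. Assume that $z,G,H$ are bounded on $[r,T]\times\mathcal X$ for some $r>0$. Along the backward diffusion from $(t,x)$, let $\partial_sM_s=M_sG(s,X_s)$ and $M_t=I$. Then $|M_s|\le\exp\int_s^t\ell$, and Itô's formula gives

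$$z(t,x)=\mathbb E\Big[M_rz(r,X_r)+\int_r^tM_sH(s,X_s)\,ds\Big].$$

Therefore

$$\|z(t)\|\le e^{\int_r^t\ell}\,\|z(r)\|+\int_r^te^{\int_s^t\ell}\,\|H(s)\|\,ds.\tag{19}$$

If $\ell=\ell_\tau$ and $\|z(r)\|=O(r^\beta)$, the first term is $O(r^{\beta-\gamma})$ and disappears as $r\downarrow0$. In particular, solutions of size $O(t^\beta)$ are unique.

The natural majorant for (18) is

$$W_\tau(t)=F_1\int_0^ts^{\beta-1}e^{\int_s^t(\ell_\tau+F_1)}\,ds=\int_0^te^{\int_s^t\ell_\tau}\,F_1\big(s^{\beta-1}+W_\tau(s)\big)\,ds.\tag{20}$$

For $s\le t\le t_1$ we have $\exp\int_s^t\ell_\tau\le(t/s)^\gamma\big(\sigma/(\sigma-t)\big)^{1+\gamma}$. On the remaining window, $\int_{t_1}^\tau\ell_\tau\le4N(L+1)$. Hence, with $C$ independent of $\tau$,

$$W_\tau(t)\le Ct^\beta\Big(\frac\sigma{\sigma-t}\Big)^{1+\gamma}\quad(t\le t_1),\qquad W_\tau(t)\le C\tau^{\beta-1-\gamma}\quad(t_1\le t\le\tau).$$

Integrate against $dt/t$. The interval $(0,\sigma/2)$ contributes $O(\tau^\beta)$. Each of $(\sigma/2,t_1)$ and $(t_1,\tau)$ contributes $O(\tau^{\beta-\gamma})$. Thus

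$$N\int_0^\tau W_\tau(t)\,\frac{dt}t\le C_1\tau^{\beta-\gamma},\tag{21}$$

with $C_1$ independent of $\tau$. The exponent is positive, which is why the force need not be small.

Fix $\tau$ with $C_1\tau^{\beta-\gamma}\le\epsilon/2$. Write $W=W_\tau$ and $\mathcal E(s)=N\int_0^sW\,dt/t$. Then $\mathcal E(\tau)\le\epsilon/2$, and both $W$ and $\mathcal E$ are $O(t^\beta)$ on the whole of $(0,T]$. None of these choices involves $\mu_T$.

*The fixed point.* Assume first that $\mu_T$ has compact support. Let $\Lambda$ be the oscillation of $\log k_T$ on $D\times\operatorname{supp}\mu_T$, and put $R=\Lambda+2\mathcal E(T)$. Define

$$\mathcal K=\Big\{\varphi\in L^1(\mu_0):\ \mu_0(\varphi)=0,\ |\varphi|\le R,\ \varphi\in\mathcal S(s,\mathcal E(s))\text{ for all }s\in(0,T]\Big\}.$$

This set is convex and contains $0$. For fixed $s$, the semiconvex approximants of its elements are uniformly bounded, and hence locally equi-Lipschitz. Every sequence of them has a subsequence that converges locally uniformly and in $L^1(\mu_0)$. This shows that $\mathcal K$ is closed. It also shows that $\mathcal K$ lies within distance $\mathcal E(s)$ of a compact set. Since $\mathcal E(s)\to0$, the set $\mathcal K$ is compact.

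Let $\mathcal W$ be the closed convex set of continuous vector fields on $(0,T]\times\mathcal X$ with $|w|\le W$, in the topology of locally uniform convergence. Given $(\varphi,w)\in\mathcal K\times\mathcal W$, put $\eta=e^{-\varphi}\mu_0$ and $u=U^\eta+w$. Define $(\hat\varphi,\hat w)$ by

$$\hat\varphi=\log\hat\theta-\mu_0(\log\hat\theta),\qquad\mathcal L_u\hat w+G\hat w=f(t,x,u),\quad\|\hat w(t)\|=O(t^\beta).\tag{22}$$

For $w=0$, the first formula is one step of Fortet's iteration.

By (14), and by (13) with $s=T$, we have $\hat\varphi\in\mathcal K$. Since $\varphi\in\mathcal S(\tau,\epsilon)$, the estimate (16) applies to $\eta$.

To construct $\hat w$, solve the linear equation from zero data at a time $r>0$. On $\mathbb R^d$, do this on a large ball with zero boundary values. Estimate (19), with the diffusion stopped at the boundary, and (20) bound these solutions by $W$. Interior estimates then give a limit in $W^{2,1}_{p,\mathrm{loc}}$ as $r\downarrow0$ and the ball expands. Thus $\hat w$ exists, is unique and belongs to $\mathcal W$. By (10) the interior estimates are uniform in $(\varphi,w)$, so the fields $\hat w$ lie in a compact subset of $\mathcal W$.

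The map (22) is continuous. Let $(\varphi_n,w_n)\to(\varphi,w)$. The coefficients and the source term converge locally uniformly. Every limit point of $\hat w_n$ therefore solves the limiting equation and equals $\hat w$. Also, $\hat\mu_0^n$ is the normalisation of $e^{\hat\varphi_n-\varphi_n}\mu_0$. By (15), every limit point of $\hat\varphi_n$ in $\mathcal K$ equals $\hat\varphi$.

The Schauder–Tychonoff theorem states that a continuous map of a nonempty closed convex set in a Hausdorff locally convex space into a compact subset of itself has a fixed point. At a fixed point of (22), equation (18) holds, and $u$ is classical by Schauder estimates. Moreover $\hat\mu_0$ is the normalisation of $\mu_0$, so $\hat\mu_0=\mu_0$. Hence $u$ is an interpolation.

*Arbitrary final laws.* Let $\mu_T^n$ be the normalised restrictions of $\mu_T$ to expanding balls. Let $(\eta_n,w_n)$ be the solutions just constructed, with $\eta_n$ normalised to mass one. They all satisfy $|w_n|\le W$.

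In (13) with $s=T$, keep only the integral over one fixed ball of positive $\mu_T$-mass. This gives $d\mu_0/d\eta_n\ge c>0$, uniformly for large $n$. Along a subsequence, $d\eta_n/d\mu_0$ thus converges weak-$*$ in $L^\infty(\mu_0)$ to the density of a probability measure $\eta$. By interior estimates, a further subsequence of $w_n$ converges locally uniformly to a solution $w$ of (18) with $|w|\le W$. By (15), $\hat\mu_0=\mu_0$.

Finally, (12) shows that $\eta$ and $\mu_0$ are equivalent, and it yields (8). By (13), $\log\theta$ agrees almost everywhere with the uniform limit of the continuous functions $\log\Theta_s$ as $s\downarrow0$. Theorem 1 is proved.

**Remark.** The force may also depend on the law of $X_t$. Suppose that $f(t,x,v,\mu)$ is jointly continuous, with the weak topology for $\mu$, and satisfies (7) uniformly in $\mu$. Use $f(t,x,u,\hat\mu_t)$ in (22). The proof of (15) gave $\hat\mu^n_t\to\hat\mu_t$, so the source terms converge pointwise and locally boundedly, which suffices. Theorem 1 then holds with (2) satisfied almost everywhere. This covers bounded continuous pair forces that violate the law of action and reaction.

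## 4. Uniqueness, and interpolation in a rotational force field

For $f=0$, uniqueness follows from contraction in Hilbert's projective metric [20,21]. That argument survives weak forcing.

**Theorem 2.** *Let $\beta=1$ and let $\mu_T$ have compact support. There is $\lambda_0>0$, depending on the background, $T$, $\mu_0$ and $\operatorname{supp}\mu_T$, such that the interpolation is unique whenever, for some $\lambda\le\lambda_0$,*

$$|f|\le\lambda,\qquad|f(t,x,v)-f(t,x,v')|\le\lambda|v-v'|.$$

Take $\lambda\le1$ and choose $\tau$ as in Section 3 with $F=1$. We first show that *every* interpolation obeys (16).

By (12), $\eta$ is equivalent to $\mu_0$, so we may write $\eta=\mu_0/\theta$. Suppose that $s\le\tau$ and $\mathcal E_w(s)\le\epsilon$. By (14), the bound (16) holds with $s$ in place of $\tau$. Then (19) and Gronwall's lemma give $\|w\|\le W_s$, and (21) gives $\mathcal E_w(s)\le\epsilon/2$. The function $\mathcal E_w$ is continuous and vanishes at $0$, so the conclusion extends to $s=\tau$. Thus (16) holds, $\|w\|\le W$, and $\operatorname{osc}\log\theta\le R$.

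From now on constants may depend on $\tau$ and $R$. We have $\ell_\tau\le C/t$ and $\exp\int_s^t\ell_\tau\le C(t/s)^{1/4}$. Since $\nabla(U^\eta+A)$ is symmetric, (17) and (19) yield

$$\operatorname{Var}_{\tilde\pi}(e\cdot\xi)\le C/t,\qquad|\nabla U^\eta|\le C/t,\qquad|w|\le C\lambda t.\tag{23}$$

Let $u_i=U_i+w_i$, $i=1,2$, be two interpolations, and put $\delta=\operatorname{osc}\log(\theta_1/\theta_2)\le2R$. The density $d\tilde\pi_1/d\tilde\pi_2$ lies between $e^{-\delta}$ and $e^\delta$, and so does the ratio of the variances in (17). The Cauchy–Schwarz inequality, (17) and (23) give

$$|U_1-U_2|\le C\delta\,t^{-1/2},\qquad|\nabla U_1-\nabla U_2|\le C\delta/t.\tag{24}$$

We also need a gradient bound. If $w$ is bounded and $\mathcal L_{U^\zeta+w}z=H$, then, uniformly in $\zeta$,

$$\|\nabla z(t)\|\le C\sup_{t/2\le s\le t}\big(t^{-1}\|z(s)\|+t\|H(s)\|\big).\tag{25}$$

To see this, pass to the frame moving along the integral curve of $U^\zeta$ through $(t,x)$. By (10), the drift is $O(1/t)$ on the backward parabolic cylinder of radius $t/\sqrt{2T}$. Rescale that cylinder to unit size and apply the interior $W^{2,1}_p$ estimate with $p>d+2$.

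Applied to (18), this gives $|\nabla w_i|\le C\lambda$. The difference $z=w_1-w_2$ solves

$$\mathcal L_{u_1}z+G_1z=f(t,x,u_1)-f(t,x,u_2)-\big((u_1-u_2)\cdot\nabla\big)w_2-(G_1-G_2)w_2.$$

By (23) and (24), the right side is at most $C\lambda(|z|+\delta t^{-1/2})$ in norm. Estimate (19) and Gronwall's lemma give

$$|w_1-w_2|\le C\lambda\delta\,t^{1/2}.\tag{26}$$

Now let $\zeta=\chi\mu_0\ne0$ with $\chi\ge0$ bounded, and define $r_i$ by

$$p^i_{t,x}(\chi\theta_i)=r_i(t,x)\,\frac{K_t\zeta(x)}{K_t\eta_i(x)}.$$

The left side is annihilated by $\mathcal L_{u_i}$. Hence

$$\mathcal L_{U^\zeta+w_i}\,r_i+P_ir_i=0,\qquad P_i=w_i\cdot(U_i-U^\zeta).$$

We have $|P_i|\le C\lambda$ by (10), $|r_i-1|\le C\lambda t$ by (12), and $|\nabla r_i|\le C\lambda$ by (25). Subtraction gives

$$\big(\mathcal L_{U^\zeta+w_1}+P_1\big)(r_1-r_2)=-(w_1-w_2)\cdot\nabla r_2-(P_1-P_2)\,r_2.$$

By (10), (24) and (26), the right side is $O(\lambda\delta t^{-1/2})$. So (19) gives $|\log(r_1/r_2)|\le C\lambda\delta$, uniformly in $\chi$.

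The boundary conditions read

$$\int\chi\theta_i\,d\mu_0=\int r_i(T,x)\,\frac{K_T\zeta(x)}{K_T\eta_i(x)}\,\mu_T(dx).$$

Since $\chi$ is arbitrary, it follows that

$$\delta\le2C\lambda\delta+\operatorname{osc}_{\operatorname{supp}\mu_T}\log\big(K_T\eta_2/K_T\eta_1\big).$$

By Birkhoff's theorem [20], a positive kernel whose logarithm has oscillation at most $\Lambda$ contracts the oscillation of log-ratios by the factor $\tanh(\Lambda/2)$. Thus $\delta\le\big(2C\lambda+\tanh(\Lambda/2)\big)\delta$. For small $\lambda$ we get $\delta=0$, and (24) and (26) give $u_1=u_2$. This proves Theorem 2.

*Failure of uniqueness.* Theorem 1 cannot assert uniqueness. Take $\mathcal X=\mathbb R^2$, $A=\Omega=0$ and any admissible marginals. The unforced interpolation is $u_1=U^\eta=(x-\bar y(t,x))/t$, where $\bar y\in D$ is the mean of $\pi_{t,x}$. The matrix $\nabla\bar y=t^{-1}\operatorname{Cov}\pi_{t,x}$ is positive definite.

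Choose a smooth curve $c(t)$ that is a nonzero constant near $t=0$ and then moves radially outwards until $t^2|c'|>\operatorname{diam}D$. Let it keep this inequality afterwards and end at $c(T)=0$. The process $X_t+tc(t)$ has the same boundary laws as $X$. Its backward drift

$$u_2(t,x)=u_1(t,x-tc)+(tc)'$$

solves the Burgers equation with force $(tc)''$. Near $t=0$ it is the Hopf–Cole field of $e^{-c(0)\cdot y}\eta$, and later it differs from that field by a bounded amount. So (5) holds. The vector

$$t(u_2-u_1)=t^2c'+\bar y(t,x)-\bar y(t,x-tc)$$

never vanishes: at first its scalar product with $c$ is positive, and later its first term dominates. Therefore $u_1$ and $u_2$ are distinct interpolations for the smooth bounded force

$$f(t,x,v)=(tc)''\,\sin\Big(\frac\pi2\,\frac{(v-u_1)\cdot(u_2-u_1)}{|u_2-u_1|^2}\Big).$$

*A rotational force.* Multiplicity also occurs for a force that does not depend on velocity. The following explicit example lies outside (6) and (7). Identify $\mathbb R^2$ with $\mathbb C$ and take $A=\Omega=0$ and $f=i\omega x$, with $\omega>0$. Let the boundary laws be centred isotropic Gaussians, with variances $\Sigma_0$ and $\Sigma_T$ per coordinate. For real $S$ put

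$$u=\frac{J'(t)}{J(t)}\,x,\qquad J(t)=\cosh\big(\sqrt{i\omega}\,t\big)+S\,\frac{\sinh(\sqrt{i\omega}\,t)}{\sqrt{i\omega}}.\tag{27}$$

Since $J''=i\omega J$, we have $\operatorname{Im}(\bar JJ')=\omega\int_0^t|J|^2\,ds$, so $J$ never vanishes. The field $u$ solves (2) with the irrotational initial value $Sx$. The backward process $X_t/J(t)$ has no drift, so the boundary condition becomes

$$\Sigma_0=\Psi(S):=\frac{\Sigma_T}{|J(T)|^2}+\int_0^T\frac{dt}{|J(t)|^2}.\tag{28}$$

Note that $J=1+St+O(t^2+|S|t^3)$, and that the coefficient of $S$ in (27) has no zero for $t>0$. As $S\to+\infty$ we have $|J|\ge(1+St)/C$, so $\Psi\to0$. As $S\to-\infty$ we have $|J|\le CS^{-2}$ on an interval of length $|S|^{-3}$ about $t=1/|S|$, so $\Psi\ge|S|/C$. Every $\Sigma_0>0$ is therefore attained.

The quadratic polynomial $S\mapsto|J(T)|^2$ has a strict positive minimum at some $S_*$. For large $\Sigma_T$ we thus have $\Psi(S_*-1)<\Psi(S_*)$. Every $\Sigma_0$ between these two values is attained at least three times. This happens for every $\omega>0$, however small.

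The vorticity of (27) is

$$2\omega\,|J(t)|^{-2}\int_0^t|J|^2\,ds=2\omega\big(t-St^2+O(t^3)\big).$$

It depends on $S$, and hence on the boundary data. No vector potential chosen in advance, even a time-dependent one, can represent all these flows in the form (4).

## 5. Outlook

The link established in [1] between Burgers flows and Schrödinger's interpolation persists beyond the forces that admit a Hopf–Cole transformation. In Sections 2 and 3 the Feynman–Kac kernel served only for comparison, and by (8) it still determines the law of $X_0$ given $X_t$ up to a factor $e^{\pm Ct^\beta}$. Section 4 showed that uniqueness survives weak forcing and can be lost in general.

Some restriction on growth in the velocity is necessary. On the torus, take $A=\Omega=0$ and $f=-|v|^{p-1}v$ with $p>3$. The maximum principle gives $\|u(t)\|\le((p-1)t)^{-1/(p-1)}$ for every solution, and this bound is square integrable. If $\mu_T$ is uniform, Girsanov's theorem bounds the entropy of $\mu_0$ relative to the uniform law by $\frac12\int_0^T\|u\|^2dt$. Sufficiently concentrated initial densities are then out of reach.

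We have not determined the critical growth exponent. Three other questions remain open: initial laws with unbounded or nonconvex support, an arbitrarily prescribed initial vorticity, and the limit of vanishing viscosity.
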